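\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Gt}{\widetilde{G}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}

\title{Hankel-total positivity of free cumulants\\
from Toeplitz-totally positive weights:\\
the Meixner and Student laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every symmetric Meixner law and every Student law is freely
infinitely divisible, and indeed freely selfdecomposable. This settles the cases
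left open by Bo\.zejko and Hasebe (2013) and by Hasebe (2014). More generally,
let $\Phi$ be the generating function of a Toeplitz-totally positive sequence,
and take $\Phi(-x^2)$, cut off at its first zero, as a probability density.
We show that this law is freely selfdecomposable. When its moments are finite,
its even free cumulants therefore form a Hankel-totally positive sequence.
The proof splits a first-order differential equation along the elementary
totally positive factors of $\Phi$. A degenerate case is the production-matrix
theorem for plane trees.
\end{abstract}

\noindent
{\bf MSC 2020:} 46L54 (Primary); 05A15, 15B48, 30E05, 60E07 (Secondary).

\section{Introduction and statement of results}

For $\lambda>0$, the series $(\sec t)^\lambda$ is the exponential generating
function for the moments of the {\em symmetric Meixner law}. The density of this
law is proportional to
\begin{equation}\label{eq.meixner}
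 \Bigl|\Gamma\Bigl(\frac{\lambda+ix}{2}\Bigr)\Bigr|^2
 \;=\;\Gamma(\lambda/2)^2\prod_{k\ge0}
 \Bigl(1+\frac{x^2}{(\lambda+2k)^2}\Bigr)^{-1}.
\end{equation}
Let $\kappa_n(\lambda)$ be its free cumulants. By a formula of Lehner
\cite{Lehner}, $\kappa_{2n}(\lambda)$ counts the partitions of $[2n]$ into blocks
of even size whose crossing graph is connected. A block of size $2,4,6,\ldots$
carries $\lambda$ times the tangent number $1,2,16,\ldots$\,. The first values are
\begin{center}
\begin{tabular}{c|l|r}
$n$ & $\kappa_{2n}(\lambda)$ & $\lambda=1$\\ \hline
1 & $\lambda$ & 1\\
2 & $2\lambda+\lambda^2$ & 3\\
3 & $16\lambda+18\lambda^2+4\lambda^3$ & 38\\
4 & $272\lambda+444\lambda^2+204\lambda^3+27\lambda^4$ & 947
\end{tabular}
\end{center}
The leading coefficients $1,1,4,27,\ldots$ count connected perfect matchings and
are the free cumulants of the Gaussian law.

A real matrix is {\em totally positive} (TP) if none of its minors is negative.
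A sequence $(a_n)_{n\ge0}$ is {\em Hankel-totally positive} if $(a_{i+j})$ is TP,
and {\em Toeplitz-totally positive} if $(a_{i-j})$ is TP. In free probability,
Hankel positivity of the shifted cumulants is the combinatorial form of
{\em free infinite divisibility}. A stronger property is
{\em free selfdecomposability}. Both are defined in Section~\ref{sec.free}.

Belinschi, Bo\.zejko, Lehner and Speicher \cite{BBLS} discovered that the
Gaussian law is freely infinitely divisible, and Hasebe, Sakuma and
Thorbj{\o}rnsen \cite{HST} showed that it is freely selfdecomposable.
Bo\.zejko and Hasebe \cite{BH} proved free infinite divisibility of
\eqref{eq.meixner} for $\lambda\le1$ and left the range $\lambda>1$ open.
We begin with the full answer.

\begin{theorem}\label{thm1}
Let $\lambda>0$.
\begin{itemize}
\item[(a)] The symmetric Meixner law is freely selfdecomposable, and in
particular freely infinitely divisible.
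\item[(b)] The sequences $(\kappa_{2n+2}(\lambda))_{n\ge0}$ and
$((n+1)\kappa_{2n+2}(\lambda))_{n\ge0}$ are Hankel-totally positive.
\end{itemize}
\end{theorem}

The {\em Student law} has density proportional to $(1+x^2)^{-r}$, where
$r>\frac12$. Hasebe \cite{Hasebe14} proved that it is freely infinitely divisible
for $r\in(\frac12,2]\cup\bigcup_{n\ge1}[2n+\frac14,2n+2]$, leaving infinitely
many gaps. These can all be filled.

\begin{theorem}\label{thm2}
The Student law is freely selfdecomposable for every $r>\frac12$.
\end{theorem}

Theorem~\ref{thm1} does not depend on special properties of the gamma function.
What matters is that \eqref{eq.meixner} is a constant times $\Phi(-x^2)$, where
$\Phi$ is the generating function of a Toeplitz-totally positive sequence.
To treat all such sequences, and the Student laws with them, consider
\begin{equation}\label{eq.Phi}
 \Phi(s)\;=\;e^{\gamma s}\,\prod_i\Bigl(1+\frac{s}{b_i^2}\Bigr)^{p_i}
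 \prod_j\Bigl(1-\frac{s}{a_j^2}\Bigr)^{-r_j}.
\end{equation}
Here $\gamma\ge0$, $0<b_1<b_2<\cdots$, $0<a_1<a_2<\cdots$, the exponents
$p_i,r_j$ are positive reals, and $\sum p_i/b_i^2+\sum r_j/a_j^2<\infty$.
We call the two kinds of factors {\em zero factors} and {\em pole factors}.
Either product may be finite or empty. If it is empty we put $b_1=\infty$
(resp.\ $a_1=\infty$), and any condition on $p_1$ (resp.\ $r_1$) is void.

Let $\mu_\Phi$ be the probability law with density
\begin{equation}\label{eq.w}
 w(x)\;=\;\text{const}\times\Phi(-x^2)\quad\text{on } I=(-b_1,b_1),
 \qquad w=0\ \text{ off } I.
\end{equation}
We always assume that this density can be normalized. That excludes only the case
with no zero factors, $\gamma=0$ and $\sum r_j\le\frac12$.

The Toeplitz-totally positive sequences with $\phi_0=1$ are exactly those whose
generating function is \eqref{eq.Phi} with integer exponents
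(Section~\ref{sec.tp}).

\begin{theorem}\label{thm3}
Let $(\phi_m)_{m\ge0}\ne(1,0,0,\ldots)$ be a Toeplitz-totally positive sequence
of real numbers with $\phi_0=1$, and let $\Phi(s)=\sum\phi_ms^m$.
\begin{itemize}
\item[(a)] The law $\mu_\Phi$ is freely selfdecomposable.
\item[(b)] If its moments are finite, then its free cumulants give
Hankel-totally positive sequences $(\kappa_{2n+2})_{n\ge0}$ and
$((n+1)\kappa_{2n+2})_{n\ge0}$.
\end{itemize}
\end{theorem}

In fact only the first exponent of each kind needs to be restricted.
The following theorem contains the three preceding ones.

\begin{theorem}\label{thm4}
Let $\Phi$ be as in \eqref{eq.Phi}, with $p_1\ge\frac12$ and $r_1\ge\frac12$.
\begin{itemize}
\item[(a)] The law $\mu_\Phi$ is freely infinitely divisible.
\item[(b)] It is freely selfdecomposable in each of the following cases:
\begin{itemize}
\item[(i)] $p_1\ge1$ and $r_1\ge1$;
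\item[(ii)] there are no pole factors;
\item[(iii)] $\Phi$ consists of a single pole factor.
\end{itemize}
\item[(c)] If its moments are finite, then $(\kappa_{2n+2})_{n\ge0}$ is
Hankel-totally positive. In the cases listed in (b), so is
$((n+1)\kappa_{2n+2})_{n\ge0}$.
\end{itemize}
\end{theorem}

The bound $p_1\ge\frac12$ is sharp: the density proportional to $(1-x^2)^p$ has
$\kappa_4=(2p-1)/[(2p+3)^2(2p+5)]$, which is negative for $p<\frac12$.

Part (a) gives a common proof of several theorems that were obtained separately.
They concern the Gaussian \cite{BBLS}, the hyperbolic secant and logistic laws
\cite{BH}, the ultraspherical laws \cite{AB,Hasebe14}, and the $q$-Gaussians
\cite{ABBL}. The last of these have density proportional to
\[
 \sqrt{4-(1-q)x^2}\;\prod_{k\ge1}\bigl[(1+q^k)^2-(1-q)q^kx^2\bigr],
 \qquad 0\le q<1 .
\]
Part (b) shows that all these laws are freely selfdecomposable. As far as we know,
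this is new for the $q$-Gaussian and ultraspherical families.

The hypothesis of Theorem~\ref{thm3} also appears in Sokal's work
on rooted forests \cite{Sokal}, which builds on \cite{PS,PSZ}. There a weight
series $\Phi$ enters a first-order differential equation for the generating
function of the connected objects. The equation is read as a production matrix.
When the weights are Toeplitz-totally positive, this matrix breaks into totally
positive factors, and Hankel-total positivity follows by Cauchy--Binet.

We too derive a first-order equation from $\Phi$ and break it along the
elementary factors of $\Phi$. Our equation is not autonomous and does not give a
fixed production matrix. So Cauchy--Binet is replaced by the statement that the
contributions of all factors lie in a common half-plane. The production-matrix
argument reappears as a limiting case.

The analytic side also has precedents. Proving free infinite divisibility by
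continuing the inverse Cauchy transform goes back to \cite{BBLS} and was
formalized by Arizmendi and Hasebe \cite{AH}. Hasebe \cite{Hasebe16} used the
sign of the real part of the continued density along rays. For the Gaussian, the
differential equation is central in \cite{BBLS,HST}, and the boundary curve of
Section~\ref{sec.boundary} was studied by Hasebe and Ueda \cite{HU}.

Section~\ref{sec.prelim} collects the background and reduces the problem to
finitely many factors. Section~\ref{sec.cauchy} continues the Cauchy transform
and derives its differential equation. The theorems are proved in
Section~\ref{sec.proofs}. Section~\ref{sec.trees} makes the connection with trees
and production matrices, and Section~\ref{sec.open} lists some questions.

\section{Preliminaries}\label{sec.prelim}

\subsection{Total positivity and production matrices}\label{sec.tp}

We need three known facts.
\begin{itemize}
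\item[(T1)] A real sequence is Hankel-totally positive if and only if it is the
moment sequence of a positive measure on $[0,\infty)$ \cite[Section~4.6]{Pinkus}.
\item[(T2)] A real sequence with $\phi_0=1$ is Toeplitz-totally positive if and
only if its generating function is
$e^{\gamma s}\prod_i(1+\alpha_is)/\prod_j(1-\beta_js)$, with
$\gamma,\alpha_i,\beta_j\ge0$ and $\sum\alpha_i+\sum\beta_j<\infty$. This is the
Aissen--Schoenberg--Whitney--Edrei theorem \cite[p.~412]{Karlin}.
\item[(T3)] If a row-finite matrix $P$ is TP, then $((P^n)_{00})_{n\ge0}$ is
Hankel-totally positive \cite[Section~2.3]{Sokal}. One calls $P$ a
{\em production matrix} for this sequence.
\end{itemize}

\subsection{Free cumulants and free infinite divisibility}\label{sec.free}

Write $\C^\pm$ for the open upper and lower half-planes. The Cauchy transform of
a probability law $\mu$ is $G(z)=\int(z-x)^{-1}\mu(dx)$, for $z\in\C^+$.
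Its {\em Voiculescu transform} is $\varphi(\omega)=G^{-1}(1/\omega)-\omega$,
defined at first in a truncated cone about $i\infty$. If $\mu$ has compact
support, then $\varphi$ is analytic at $\infty$ and
$\varphi(\omega)=\sum_{n\ge0}\kappa_{n+1}\omega^{-n}$. Each free cumulant
$\kappa_n$ is a universal polynomial in the moments of order at most $n$, and this
defines $\kappa_n$ whenever those moments are finite.

A law is {\em freely infinitely divisible} if it is an $n$th power under free
convolution for every $n$. It is {\em freely selfdecomposable} if, for every
$c\in(0,1)$, it is the free convolution of its own dilation by $c$ with some other
law. We use the following results of Bercovici and Voiculescu \cite{BV} and of
Barndorff-Nielsen and Thorbj{\o}rnsen \cite{BT}.
\begin{itemize}
\item[(F1)] $\mu$ is freely infinitely divisible if and only if $\varphi$ extends
analytically to $\C^+$ with $\Im\varphi\le0$. In that case
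\begin{equation}\label{eq.LK}
 \varphi(\omega)=\text{const}+\int\frac{1+x\omega}{\omega-x}\,\sigma(dx)
\end{equation}
for a finite positive measure $\sigma$. The {\em free L\'evy measure} is
$\nu(dx)=(1+x^2)x^{-2}\sigma(dx)$ on $\R\setminus\{0\}$.
\item[(F2)] $\mu$ is freely selfdecomposable if and only if it is freely
infinitely divisible and $\nu(dx)=k(x)\,dx/|x|$, with $k$ nondecreasing on
$(-\infty,0)$ and nonincreasing on $(0,\infty)$.
\item[(F3)] Both classes are closed under weak convergence.
\end{itemize}

\subsection{Reduction to finitely many factors}

Call $\Phi$ {\em regular} if $\gamma=0$, both products in \eqref{eq.Phi} are
finite, $p_1>\frac12$ and $r_1>\frac12$.

\begin{lemma}\label{lem.reduce}
It suffices to prove Theorem~\ref{thm4}(a,b) for regular $\Phi$.
\end{lemma}

\begin{proof}
Form $\Phi_N$ from $\Phi$ as follows. Keep the first $N$ factors of each product,
add $1/N$ to $p_1$ and $r_1$ if they are present, and replace $e^{\gamma s}$ by
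$(1+\gamma s/N)^N$. For large $N$ the series $\Phi_N$ is regular, and it belongs
to each of the cases (i)--(iii) to which $\Phi$ belongs.

The unnormalized densities converge almost everywhere, and they have an
integrable majorant. If $b_1<\infty$, take the indicator of $I$. If $\gamma>0$,
take $e^{-\gamma x^2}$. Otherwise take a finite product of pole factors whose
exponents sum to more than $\frac12$. Hence $\mu_{\Phi_N}\to\mu_\Phi$ weakly, and
(F3) applies.
\end{proof}

From now until the end of Section~\ref{sec.halfplane}, $\Phi$ is regular.

\section{The Cauchy transform and its differential equation}\label{sec.cauchy}

\subsection{Continuation into the lower half-plane}

The density $w$ is even and strictly decreasing on $[0,b_1)$. It tends to $0$ at
infinity, and $|w(x)-w(x')|\le C|x-x'|^{1/2}$ for all real $x,x'$.
Denote the integral $\int w(x)(z-x)^{-1}dx$ by $G(z)$ for $z\in\C^+$ and by
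$\Gt(z)$ for $z\in\C^-$. Then $\Im G<0$ and $\Im\Gt>0$.

\begin{lemma}\label{lem.cauchy}
The functions $G$ and $\Gt$ extend continuously to the closed half-planes and tend
to $0$ at infinity. On $\R$ we have $\Im G=-\pi w$ and $G=\Gt-2\pi iw$.
Moreover $\Re G(z)$ and $\Re\Gt(z)$ have the same sign as $\Re z$.
\end{lemma}

\begin{proof}
For $z=X+iy$ with $y\neq0$, the integral equals
\[
 \int_{-1}^1\frac{w(X+t)-w(X)}{iy-t}\,dt\;-\;2i\,w(X)\arctan\frac1y
 \;+\;\int_{|x-X|>1}\frac{w(x)}{z-x}\,dx .
\]
The first two sentences of the lemma follow by dominated convergence.
The real part equals
\[
 \int_0^\infty\frac{t}{t^2+y^2}\,[w(X-t)-w(X+t)]\,dt ,
\]
also for $y=0$, and this has the sign of $X$.
\end{proof}

Using principal logarithms, continue $w$ from $I$ by
\[
 \log w(z)=\log w(0)+\sum_ip_i\Log(1-z^2/b_i^2)-\sum_jr_j\Log(1+z^2/a_j^2),
\]
and put $\Theta(z)=\Im\log w(z)$. By Lemma~\ref{lem.cauchy}, the formula
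\begin{equation}\label{eq.cont}
 G(z)=\Gt(z)-2\pi i\,w(z)\qquad(z\in\C^-)
\end{equation}
continues $G$ analytically across $I$ to the connected domain
\[
 \Omega=\C^+\cup I\cup\bigl(\C^-\setminus\{-iy: y\ge a_1\}\bigr).
\]

In the open fourth quadrant, define angles in $(0,\pi)$ by
\begin{equation}\label{eq.angles}
 \theta_j=-\arg(a_j^2+z^2),\qquad \theta_i'=\arg(b_i^2-z^2).
\end{equation}
Both decrease with the index, and
\begin{equation}\label{eq.Theta}
 \Theta=\sum_jr_j\theta_j+\sum_ip_i\theta_i'\;>\;0 .
\end{equation}
Thus every factor of $\Phi$ turns the phase in the same direction.
Also $\Theta(-\bar z)=-\Theta(z)$, and $\Theta=0$ on $I$. Define
\[
 \D_-=\{z\in\Omega\cap\C^-:|\Theta(z)|<\pi/2\},\qquad
 \D=\C^+\cup I\cup\D_- .
\]
The set $\D$ is open. On $\D_-$ we have $\Re G=\Re\Gt+2\pi\Im w$, and $\Im w$ has
the sign of $\Re z$. Therefore
\begin{equation}\label{eq.sign}
 \Re G(z)\ \text{ has the same sign as }\ \Re z\qquad(z\in\D).
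\end{equation}

\begin{lemma}\label{lem.exit}
Suppose that $z_n\in\D_-$ and that $z_n\to z_*\notin\D$ in the Riemann sphere.
Then one of the following holds:
\begin{itemize}
\item[(a)] $z_*=\pm b_1$ is finite and $w(z_n)\to0$;
\item[(b)] $z_*=-ia_1$ is finite and $w(z_n)\to\infty$;
\item[(c)] $z_*=\infty$, and $w(z_n)\to0$ or $w(z_n)\to\infty$;
\item[(d)] $z_*\in\C^-$, $\Re z_*\ne0$ and $|\Theta(z_*)|=\pi/2$.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry we may assume $\Re z_n\ge0$. If $z_*$ were real and larger than $b_1$,
then $\theta_1'\to\pi$. If $z_*=-iy$ with $y>a_1$, then $\theta_1\to\pi$.
Both contradict $\Theta<\pi/2$, because $p_1,r_1>\frac12$. So a finite $z_*$ falls
under (a), (b) or (d).

Let $z_*=\infty$, and put $p=\sum p_i$ and $r=\sum r_j$. Then
$|w(z_n)|\sim C|z_n|^{2p-2r}$, which gives (c) unless $p=r$. If $p=r$, then
$\theta_i'+\theta_j\to\pi$ for all $i,j$. Hence $\Theta\to p\pi>\pi/2$, which is
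again impossible.
\end{proof}

\subsection{The differential equation}

Introduce the constants
\[
 c_j=\int_I\frac{a_j^2\,w(x)}{a_j^2+x^2}\,dx,\qquad
 d_i=\int_I\frac{b_i^2\,w(x)}{b_i^2-x^2}\,dx=b_i\,G(b_i).
\]
They satisfy $0<c_1<c_2<\cdots<1<\cdots<d_2<d_1$.

\begin{proposition}\label{prop.ode}
On $\Omega$ we have
\begin{equation}\label{eq.ode}
 -G'(z)=\sum_j2r_j\,\frac{zG(z)-c_j}{a_j^2+z^2}
       +\sum_i2p_i\,\frac{zG(z)-d_i}{b_i^2-z^2},
\end{equation}
with a removable singularity at each point $ia_j$. Moreover
\begin{equation}\label{eq.sumrule}
 \sum_j2r_j(1-c_j)+\sum_i2p_i(d_i-1)=1 .
\end{equation}
\end{proposition}

\begin{proof}
The density is absolutely continuous, so $G'(z)=\int w'(x)(z-x)^{-1}dx$ on $\C^+$.
On $I$,
\begin{equation}\label{eq.logder}
 -\frac{w'(x)}{w(x)}=\sum_j\frac{2r_jx}{a_j^2+x^2}+\sum_i\frac{2p_ix}{b_i^2-x^2}.
\end{equation}
Now integrate the identities
\begin{align*}
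 \frac{x}{(a^2+x^2)(z-x)}&=\frac1{a^2+z^2}
    \Bigl[\frac z{z-x}+\frac{zx-a^2}{a^2+x^2}\Bigr],\\
 \frac{x}{(b^2-x^2)(z-x)}&=\frac1{b^2-z^2}
    \Bigl[\frac z{z-x}-\frac{zx+b^2}{b^2-x^2}\Bigr]
\end{align*}
against $w$. The odd terms vanish, and \eqref{eq.ode} follows on $\C^+$.
It extends to $\Omega$ by analytic continuation. For \eqref{eq.sumrule}, insert
\eqref{eq.logder} into $-\int xw'(x)\,dx=1$.
\end{proof}

All terms in \eqref{eq.sumrule} are positive. Suppose that a pole factor is
present and that $p_1,r_1\ge1$. Then $c_1\ge\frac12$, and $d_1\le c_1+\frac12$ if
there is a zero factor. Hence
\begin{equation}\label{eq.ratio}
 c_j\le2c_1\quad\text{and}\quad d_i\le2c_1\qquad\text{for all } i,j .
\end{equation}

\section{Proof of Theorems \ref{thm1}--\ref{thm4}}\label{sec.proofs}

\subsection{The inverse of the Cauchy transform}

Let $U=\{z\in\D:\Im G(z)<0\}$. This open set contains $\C^+\cup I$.

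\begin{proposition}\label{prop.univalent}
The map $G\colon U\to\C^-$ is biholomorphic.
\end{proposition}

\begin{proof}
We first show that the map is proper. Let $z_n\in U$ with $G(z_n)\to g\in\C^-$ and
$z_n\to z_*$ in the sphere. It is enough to show that $z_*\in\D$, since then
$G(z_*)=g$ and so $z_*\in U$.

If infinitely many $z_n$ lie in $\C^+\cup I$, then $z_*\in\C^+\cup I$. Indeed, by
Lemma~\ref{lem.cauchy}, $\Im G$ vanishes on $\R\setminus I$ and at infinity.

Otherwise we may assume $z_n\in\D_-$. Since $\Gt$ is bounded, \eqref{eq.cont}
shows that $w(z_n)$ is bounded. It also gives
\[
 2\pi\Re w(z_n)=\Im\Gt(z_n)-\Im G(z_n)\;\ge\;-\Im G(z_n)\;\to\;-\Im g>0 .
\]
This excludes all four alternatives of Lemma~\ref{lem.exit}, so $z_*\in\D$.

A proper holomorphic map from an open set to a domain takes every value the same
finite number of times, counted with multiplicity. We count the preimages of the
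purely imaginary value $G(i)$. By \eqref{eq.sign} they lie on
$\D\cap i\R=\{iy:y>-a_1\}$.

On this line $G'\neq0$. For at a critical point the zero set of $\Re G$ would have
at least two branches, contrary to \eqref{eq.sign}. Using \eqref{eq.sign} again,
we get $G'(iy)>0$. So $\Im G(iy)$ is strictly increasing, and the value $G(i)$ is
taken exactly once.
\end{proof}

Write $K\colon\C^-\to U$ for the inverse map.

\begin{proof}[Proof of Theorem~\ref{thm4}(a)]
The function $\varphi(\omega)=K(1/\omega)-\omega$ is analytic on $\C^+$ and
extends the Voiculescu transform. Put $z=K(1/\omega)$. If $\Im z\le0$, then
clearly $\Im\varphi(\omega)<0$. If $\Im z>0$, the Cauchy--Schwarz inequality gives
$|G(z)|^2\le-\Im G(z)/\Im z$, which says that $\Im\omega\ge\Im z$.
So $\Im\varphi\le0$ everywhere. Apply (F1) and Lemma~\ref{lem.reduce}.
\end{proof}

\subsection{The free L\'evy measure}\label{sec.boundary}

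\begin{lemma}\label{lem.boundary}
The map $K$ extends continuously to $\C^-\cup(0,\infty)$. For each $g>0$, the
point $z=K(g)$ is of one of two kinds:
\begin{itemize}
\item[(a)] $z$ is real;
\item[(b)] $z$ lies in the open fourth quadrant, $G(z)=g$ and
$\Theta(z)\le\pi/2$.
\end{itemize}
If $b_1<\infty$, then (b) implies $g>G(b_1)$.
\end{lemma}

\begin{proof}
Let $z_*$ be a cluster value of $K$ at $g$. Thus $z_n\to z_*$ and $G(z_n)\to g$
for some $z_n\in U$. By \eqref{eq.sign} we may assume $\Re z_n>0$.

Suppose first that the $z_n$ lie in $\C^+\cup I$. By Lemma~\ref{lem.cauchy},
$z_*$ is a real solution of $G(z_*)=g$ with $z_*\ge b_1$. There is at most one
such solution, since $G$ decreases strictly on $[b_1,\infty)$.

Suppose next that the $z_n$ lie in $\D_-$. Alternatives (b) and (c) of
Lemma~\ref{lem.exit} would force $G(z_n)$ to tend to $0$ or $\infty$.
So either $z_*=b_1$, or $z_*$ is as in case (b) of the present lemma.

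Since $G$ is not constant, the cluster set is a countable subset of $\C$.
It is also compact and connected, because it is the decreasing intersection of the
closures of the images under $K$ of small half-discs about $g$. Hence it is a
single point, and $K$ extends continuously.

Finally, for real $x\ge b_1$ we get $K(G(x))=x$ by approaching $x$ from $\C^+$.
So $K$ is real on $(0,G(b_1)]$.
\end{proof}

Put $u(g)=-\Im K(g)\ge0$ for $g>0$. By Stieltjes inversion in \eqref{eq.LK}, the
free L\'evy measure has density $u(1/x)/(\pi x^2)$ on $(0,\infty)$, and it is
symmetric. By (F2), therefore,
\begin{equation}\label{eq.goal}
 \mu_\Phi\text{ is freely selfdecomposable if }
 g\mapsto g\,u(g)\text{ is nondecreasing on }(0,\infty).
\end{equation}

\subsection{One half-plane for all factors}\label{sec.halfplane}

The derivative of $g\,u(g)$ is controlled by the following inequality.

\begin{proposition}\label{prop.key}
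Assume one of the cases (i)--(iii) of Theorem~\ref{thm4}(b). Let $g>0$, and suppose
that $z=K(g)=X-iu$ with $u>0$. Then $Y=-G'(z)/g$ satisfies
\begin{equation}\label{eq.key}
 \Im Y\;\le\;u\,|Y|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $y_j=c_j/g$ and $y_i'=d_i/g$. The differential equation \eqref{eq.ode} reads
\[
 Y=\sum_j2r_jY_j+\sum_i2p_iY_i',\qquad
 Y_j=\frac{z-y_j}{a_j^2+z^2},\qquad Y_i'=\frac{z-y_i'}{b_i^2-z^2}.
\]
Direct computation gives
\begin{equation}\label{eq.im}
 \Im Y_j=u\,\frac{|z-y_j|^2-y_j^2-a_j^2}{|a_j^2+z^2|^2},\qquad
 \Im Y_i'=-u\,\frac{|z-y_i'|^2+b_i^2-y_i'^{\,2}}{|b_i^2-z^2|^2}.
\end{equation}

{\em Step 1: the easy cases.}
By Lemma~\ref{lem.boundary}, $y_i'=b_iG(b_i)/g<b_i$. So $\Im Y_i'<0$ for every
$i$, which settles case (ii).

The numerator in $\Im Y_j$ is $|z|^2-2Xy_j-a_j^2$, and it decreases with $j$.
Hence $\Im Y\le0$ whenever $\Im Y_1\le0$. We may therefore assume $\Im Y_1>0$.
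By \eqref{eq.im},
\begin{equation}\label{eq.first}
 |z-y_1|>y_1\qquad\text{and}\qquad \Im Y_1\le u|Y_1|^2 .
\end{equation}
In case (iii) we have $Y=2r_1Y_1$ with $2r_1>1$, so \eqref{eq.key} follows.
Only case (i) remains.

\medskip
{\em Step 2: the arguments of the terms.}
For $y\ge0$ let $\psi(y)=-\arg(z-y)\in(0,\pi)$. This is an increasing function of
$y$. Write
\[
 \psi_0=\psi(0),\qquad\psi_1=\psi(y_1),\qquad\psi_2=\psi(2y_1),\qquad
 \theta=\theta_1,
\]
with $\theta_1$ as in \eqref{eq.angles}. Then $\theta<-\arg z^2=2\psi_0$.
Since $\Theta(z)\le\pi/2$ and $p_1,r_1\ge1$, formula \eqref{eq.Theta} gives
$\theta\le\pi/2$ and $\theta_i'\le\pi/2-\theta$.

The argument of $Y_1$ is $\delta=\theta-\psi_1$. It lies in $(0,\pi/2)$, because
$\Im Y_1>0$. By \eqref{eq.ratio}, all $y_j$ and $y_i'$ lie in $[y_1,2y_1]$.
So the arguments $\theta_j-\psi(y_j)$ of $Y_j$ and $-\theta_i'-\psi(y_i')$ of
$Y_i'$ all lie in
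\begin{equation}\label{eq.range}
 [\,\theta-\pi/2-\psi_2,\ \delta\,].
\end{equation}

\medskip
{\em Step 3: an inequality between angles.}
We claim that
\begin{equation}\label{eq.claim}
 \psi_2-2\psi_1+\theta\le\pi/2 .
\end{equation}
If $2y_1\le X$, then $\psi_2\le\pi/2$ and $\theta<2\psi_0<2\psi_1$, so the claim
holds.

Suppose that $2y_1>X$. Since $\psi_1<\theta\le\pi/2$, we have $y_1<X$ and
\[
 \tan\psi_1=\frac u{X-y_1}>\frac{2u}X=2\tan\psi_0>2\tan\frac\theta2
 \ge\tan\frac{2\theta}3 .
\]
For the last step, put $\alpha=\theta/6\le\pi/12$. By convexity,
$\tan\alpha\le\frac13\tan3\alpha\le\frac13$. The addition formula then gives
$\tan4\alpha\le2\tan3\alpha$. We conclude that $\psi_1>2\theta/3$.

Now consider the triangle with vertices $y_1$, $2y_1$ and $z$. Its angle at $z$ is
$\psi_2-\psi_1$, and its angle at $2y_1$ is $\pi-\psi_2$. The opposite sides have
lengths $y_1$ and $|z-y_1|$. By \eqref{eq.first} the first angle is the smaller,
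so $\psi_2<(\pi+\psi_1)/2$. Hence
\[
 \psi_2-2\psi_1+\theta<\frac\pi2-\frac32\psi_1+\theta<\frac\pi2 ,
\]
which proves \eqref{eq.claim}.

\medskip
{\em Step 4: the half-plane.}
Inequality \eqref{eq.claim} says that the left endpoint of \eqref{eq.range} is at
least $2\delta-\pi$. So the real-linear functional
\[
 \Lambda(\zeta)=-\Im(e^{-2i\delta}\zeta)=|\zeta|\sin(2\delta-\arg\zeta)
\]
is nonnegative on every $Y_j$ and every $Y_i'$. By \eqref{eq.first} we have
$|Y_1|\ge(\sin\delta)/u$. Therefore
\[
 \Lambda(Y)\;\ge\;\Lambda(Y_1)\;=\;|Y_1|\sin\delta\;\ge\;\frac{\sin^2\delta}{u}.
\]
The set where \eqref{eq.key} fails is the open disc with center $i/(2u)$ and radius
$1/(2u)$. On this disc $\Lambda<(1-\cos2\delta)/(2u)=(\sin^2\delta)/u$.
So $Y$ lies outside it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}(b)]
By Lemma~\ref{lem.reduce} we may take $\Phi$ regular. The function $f(g)=g\,u(g)$
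is continuous and nonnegative on $(0,\infty)$. Let $E$ be the open set where $f>0$.

On $E$ we have $G(K(g))=g$, so $K$ is injective there. Hence the points $g\in E$
with $G'(K(g))=0$ are isolated in $E$. Near any other point of $E$, the map $K$ is
the local analytic inverse of $G$. Proposition~\ref{prop.key} then gives
\[
 f'(g)=u-\Im\frac{g}{G'(z)}=u+\Im\frac1Y=u-\frac{\Im Y}{|Y|^2}\;\ge\;0 .
\]
So $f$ is nondecreasing on each component of $E$. No component can have a finite
right endpoint, since $f$ would vanish there. Thus $f$ is nondecreasing on
$(0,\infty)$, and \eqref{eq.goal} applies.
\end{proof}

\subsection{The Hankel matrices}

We now drop the assumption that $\Phi$ is regular.

\begin{proof}[Proof of Theorem~\ref{thm4}(c)]
Suppose first that $b_1<\infty$. Then $\varphi$ is analytic at $\infty$, with real
coefficients, so the measure $\sigma$ in \eqref{eq.LK} has compact support.
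Expanding \eqref{eq.LK} gives
\[
 \kappa_{2n+2}=\int x^{2n}(1+x^2)\,\sigma(dx),
\]
and the first assertion follows from (T1).

If $\mu_\Phi$ is freely selfdecomposable, write $k(x)=\tau((x,\infty))$ for almost
all $x>0$, with $\tau$ a positive measure on $(0,\infty)$. Then
\begin{align*}
 (n+1)\kappa_{2n+2}
 &=\sigma(\{0\})\,\delta_{n0}+(2n+2)\int_0^\infty x^{2n+1}k(x)\,dx\\
 &=\sigma(\{0\})\,\delta_{n0}+\int x^{2n+2}\,\tau(dx).
\end{align*}
This is again a moment sequence on $[0,\infty)$.

If $b_1=\infty$, multiply $\Phi$ by $1+s/N$. This preserves the hypotheses of (a),
(b)(i) and (b)(ii). Case (iii) does not arise, since its moments are not all
finite. As $N\to\infty$ the moments converge by dominated convergence.
So do the free cumulants and the Hankel minors.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1}--\ref{thm3}]
By (T2), the series in Theorem~\ref{thm3} has the form \eqref{eq.Phi} with positive
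integer exponents. So Theorem~\ref{thm3} is contained in case (i) of
Theorem~\ref{thm4}. By \eqref{eq.meixner}, Theorem~\ref{thm1} is the special case
$\Phi(s)=\prod_{k\ge0}(1-s/(\lambda+2k)^2)^{-1}$. Theorem~\ref{thm2} is case (iii).
\end{proof}

\section{Connection with trees and production matrices}\label{sec.trees}

Let $\Phi(s)=\sum\phi_ms^m$ generate a Toeplitz-totally positive sequence with
$\phi_0=1$. By (T2), so does $\Phi^*(s)=1/\Phi(-s)=\sum\phi_m^*s^m$.
Let $t_n$ be the total weight of the plane trees on $2n+1$ vertices in which every
vertex has an even number of children. A vertex with $2m$ children gets weight
$\phi^*_m$. The series $T(v)=\sum t_nv^n$ satisfies $T=\Phi^*(vT^2)$.

These numbers are covered by the method of \cite{Sokal,PSZ}.
Let $M=(\phi^*_{i-j})_{i,j\ge0}$ and $\Delta=(\delta_{i+1,j})_{i,j\ge0}$, and put
$P=M\Delta M$. The array $A=([v^n]\,T\,(vT^2)^k)_{n,k\ge0}$ satisfies
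$\Delta A=AP$, as one checks column by column. Hence $t_n=(P^n)_{00}$.
Since $P$ is a product of TP matrices, (T3) shows that $(t_n)$ is Hankel-totally
positive.

This conclusion is a degenerate case of Theorem~\ref{thm4}(c).

\begin{proposition}
For small $\epsilon>0$, let $\kappa_n^\epsilon$ be the free cumulants of the law
with density proportional to $\sqrt{\epsilon^2-x^2}\;\Phi(-x^2)$ on
$(-\epsilon,\epsilon)$. Then
\[
 \lim_{\epsilon\to0}\,(4/\epsilon^2)^{2n+1}\,\kappa^\epsilon_{2n+2}\;=\;t_n .
\]
\end{proposition}

\begin{proof}
Write the density as the semicircle density on $(-\epsilon,\epsilon)$ times
$\sum_k\beta_kU_{2k}(x/\epsilon)$, where the $U_k$ are the Chebyshev polynomials of
the second kind. Orthogonality gives $\beta_0=1$ and
$(2/\epsilon)^{2k}\beta_k\to(-1)^k\phi_k$.

Put $z=\zeta+\epsilon^2/(4\zeta)$ with $|\zeta|<\epsilon/2$. The Cauchy transform of
$U_k(x/\epsilon)$ against the semicircle density is
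$(2/\epsilon)(2\zeta/\epsilon)^{k+1}$. Therefore
\[
 h:=\frac{\epsilon^2}4\,G(z)=\sum_{k\ge0}(2/\epsilon)^{2k}\beta_k\,\zeta^{2k+1},
\]
and this series tends coefficientwise to $\zeta\,\Phi(-\zeta^2)$. Its inverse
$\zeta(h)$ thus tends coefficientwise to $h\,T(h^2)$. Finally,
\[
 \sum_{n\ge0}\kappa^\epsilon_{2n+2}\Bigl(\frac{4h}{\epsilon^2}\Bigr)^{2n+1}
 =z-\frac1{G(z)}
 =\zeta(h)+\frac{\epsilon^2}4\Bigl(\frac1{\zeta(h)}-\frac1h\Bigr),
\]
and the last term tends coefficientwise to $0$.
\end{proof}

So, over the real numbers, Theorem~\ref{thm4}(c) deforms the production-matrix
theorem for these trees. The positivity persists for every $0<\epsilon<b_1$.

\section{Open problems}\label{sec.open}

\subsection{Coefficientwise positivity}

Production matrices yield positivity of every coefficient of every minor, whereas
Theorem~\ref{thm1}(b) holds only for each fixed $\lambda$. The table in the
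introduction gives
\begin{align*}
 \kappa_2\kappa_6-\kappa_4^2&=12\lambda^2+14\lambda^3+3\lambda^4,\\
 \kappa_4\kappa_8-\kappa_6^2&=288\lambda^2+584\lambda^3+400\lambda^4
   +114\lambda^5+11\lambda^6 .
\end{align*}

\begin{problem}
Is $(\kappa_{2n+2}(\lambda))_{n\ge0}$ coefficientwise Hankel-totally positive in
$\lambda$? If so, does it have a coefficientwise totally positive production
matrix?
\end{problem}

For classical cumulants, Zhu \cite{Zhu} has recently shown that Hankel-total
positivity of the shifted cumulants lifts to coefficientwise Hankel-total
positivity of the moments in the convolution parameter. One may ask for a free
analogue, to which Theorem~\ref{thm4} could then be applied.

\subsection{Small exponents}

The proof of Proposition~\ref{prop.key} uses $p_1,r_1\ge1$ when a pole factor is
accompanied by other factors.

\begin{problem}
Is $\mu_\Phi$ freely selfdecomposable whenever $p_1\ge\frac12$ and
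$r_1\ge\frac12$?
\end{problem}

\begin{thebibliography}{99}
\small

\bibitem{ABBL} M. Anshelevich, S.T. Belinschi, M. Bo\.zejko and F. Lehner,
Free infinite divisibility for $q$-Gaussians,
Math. Res. Lett. {\bf 17} (2010), 905--916.

\bibitem{AB} O. Arizmendi and S.T. Belinschi,
Free infinite divisibility for ultrasphericals,
Infin. Dimens. Anal. Quantum Probab. Relat. Top. {\bf 16} (2013), 1350001.

\bibitem{AH} O. Arizmendi and T. Hasebe,
On a class of explicit Cauchy--Stieltjes transforms related to monotone stable and
free Poisson laws, Bernoulli {\bf 19} (2013), 2750--2767.

\bibitem{BT} O.E. Barndorff-Nielsen and S. Thorbj{\o}rnsen,
Self-decomposability and L\'evy processes in free probability,
Bernoulli {\bf 8} (2002), 323--366.

\bibitem{BBLS} S.T. Belinschi, M. Bo\.zejko, F. Lehner and R. Speicher,
The normal distribution is $\boxplus$-infinitely divisible,
Adv. Math. {\bf 226} (2011), 3677--3698.

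\bibitem{BV} H. Bercovici and D. Voiculescu,
Free convolution of measures with unbounded support,
Indiana Univ. Math. J. {\bf 42} (1993), 733--773.

\bibitem{BH} M. Bo\.zejko and T. Hasebe,
On free infinite divisibility for classical Meixner distributions,
Probab. Math. Statist. {\bf 33} (2013), 363--375.

\bibitem{Hasebe14} T. Hasebe,
Free infinite divisibility for beta distributions and related ones,
Electron. J. Probab. {\bf 19} (2014), no.~81.

\bibitem{Hasebe16} T. Hasebe,
Free infinite divisibility for powers of random variables,
ALEA Lat. Am. J. Probab. Math. Stat. {\bf 13} (2016), 309--336.

\bibitem{HST} T. Hasebe, N. Sakuma and S. Thorbj{\o}rnsen,
The normal distribution is freely self-decomposable,
Int. Math. Res. Not. IMRN (2019), 1758--1787.

\bibitem{HU} T. Hasebe and Y. Ueda,
On the free L\'evy measure of the normal distribution,
Electron. J. Probab. {\bf 28} (2023).

\bibitem{Karlin} S. Karlin, {\em Total Positivity},
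Stanford University Press, 1968.

\bibitem{Lehner} F. Lehner,
Free cumulants and enumeration of connected partitions,
European J. Combin. {\bf 23} (2002), 1025--1031.

\bibitem{PS} M. P\'etr\'eolle and A.D. Sokal,
Lattice paths and branched continued fractions. II. Multivariate Lah polynomials
and Lah symmetric functions, European J. Combin. {\bf 92} (2021), 103235.

\bibitem{PSZ} M. P\'etr\'eolle, A.D. Sokal and B.-X. Zhu,
Lattice paths and branched continued fractions: an infinite sequence of
generalizations of the Stieltjes--Rogers and Thron--Rogers polynomials, with
coefficientwise Hankel-total positivity,
Mem. Amer. Math. Soc. {\bf 291} (2023), no.~1450.

\bibitem{Pinkus} A. Pinkus, {\em Totally Positive Matrices},
Cambridge University Press, 2010.

\bibitem{Sokal} A.D. Sokal,
Total positivity of some polynomial matrices that enumerate labeled trees and
forests. I. Forests of rooted labeled trees,
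Monatsh. Math. {\bf 200} (2023), 389--452.

\bibitem{Zhu} B.-X. Zhu,
Coefficientwise Hankel-total positivity from a universal cumulant lifting,
arXiv:2611.01172 (2026).

\end{thebibliography}
\end{document}
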